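\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}

\newcommand{\bfu}{{\boldsymbol u}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\bfw}{{\boldsymbol w}}
\newcommand{\bfx}{{\boldsymbol x}}
\newcommand{\bfalpha}{{\boldsymbol \alpha}}
\newcommand{\labels}{\underline{\bfalpha}}
\newcommand{\capa}{\mathsf{cap}}

\title{Short Proofs for the Capacity of DNA Labeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{DNA labeling}, a sequence is observed only through the positions of a few chosen patterns, called \emph{labels}. Hanania, Bar-Lev, Nogin, Shechtman and Yaakobi proved that the least number of labels of length two which attain the full information rate $\log_2 q$ over an alphabet of size $q$ is $q^2-\lfloor (q+1)^2/4\rfloor$, which is ten for DNA. Their proof rests on an extremal theorem of Huang and Zhan on directed graphs. We give a three-paragraph proof that uses no outside result and includes a proof of the Huang--Zhan bound. We also give a short derivation of one formula for the labeling capacity of every single label.
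\end{abstract}

\section{Introduction}

Fluorescent markers that bind to prescribed patterns make it possible to learn about a DNA molecule from an image of it. Hanania \emph{et al.}~\cite{HBNSY} modeled the image as a sequence that records which label, if any, starts at each position. For example, with the labels $\bfalpha_1=TA$ and $\bfalpha_2=AC$, both $GTACCTA$ and $GTACGTA$ are observed as $(0,1,2,0,0,1,0)$. The exponential growth rate of the number of possible observations is the \emph{labeling capacity}.

The main theorem of~\cite{HBNSY} determines how many labels of length two are needed for full capacity. It is proved there by showing that the capacity is full exactly when the unlabeled pairs form a \emph{path unique} graph, and then quoting the maximum number of edges of such a graph from Huang and Zhan~\cite{HZ}. The latter is an eleven-page paper which works with powers of adjacency matrices and also classifies the extremal graphs (we rely on the accounts of it in~\cite{HGHBY,CHY}). Later papers on longer labels~\cite{HGHBY,CWZ} still quote~\cite{HZ} for this number, and we know of no other published proof.

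Our main contribution is a proof of the Huang--Zhan bound by one extremal choice. Among the sets of vertices that can be reached from a given vertex in a given number of steps, take a largest one, say of size $M$. Its vertices have at most $M$ outgoing edges \emph{in total}, and each of the other $q-M$ vertices has at most $M$. Hence there are at most $M(q+1-M)$ edges. No induction, analysis of cycles or distinction of cases is needed. The argument is modeled on the maximum-degree proof of Mantel's theorem~\cite{AZ}. Splitting the vertices along an out-neighborhood is used for related digraph problems in~\cite{HL}, and maximal reachable sets are a familiar tool for unambiguous automata~\cite{BPR}. The reduction to path unique graphs is due to~\cite{HBNSY}. We need only one direction of it, which we reprove, because an explicit decoding rule replaces the other.

The other principal subject of~\cite{HBNSY} is the capacity of a single label. It is computed there for several families of labels, mostly by building a graph for the family and finding its characteristic polynomial. Wu, Cao, Liu and Bai~\cite{WCLB} recently settled all labels, through a structure theory of self-overlaps and a code construction, with thirteen supporting lemmas and corollaries. We treat all labels with one lemma, which lists the possible distances between consecutive occurrences. Cutting a sequence at the occurrences of a pattern is classical~\cite{GO}, and the final count is the usual one for gap shifts~\cite{LM}.

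Section~\ref{sec:defs} fixes the notation and states the two problems. Section~\ref{sec:min} proves the main theorem. Section~\ref{sec:single}, which is independent of it, deals with a single label.

\section{Definitions and Preliminaries}\label{sec:defs}

We write $\Sigma_q=\{0,\ldots,q-1\}$ and identify $A,C,G,T$ with $0,1,2,3$. The window $(x_i,\ldots,x_{i+k-1})$ of a sequence $\bfx$ is denoted by $\bfx_{[i;k]}$. Concatenation is written as a product.

\begin{definition}[\cite{HBNSY}]
Let $\labels=(\bfalpha_1,\ldots,\bfalpha_k)$ be a list of $k\ge0$ distinct labels in $\Sigma_q^\ell$.
\begin{itemize}
\item The \textbf{\emph{labeling sequence}} of $\bfx\in\Sigma_q^n$ is $L_{\labels}(\bfx)=(z_1,\ldots,z_n)$, where $z_i=j$ if $i\le n-\ell+1$ and $\bfx_{[i;\ell]}=\bfalpha_j$, and $z_i=0$ if no label starts at position $i$.
\item With $F_n(\labels)=\{L_{\labels}(\bfx):\bfx\in\Sigma_q^n\}$, the \textbf{\emph{labeling capacity}} is
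\[
\capa(\labels)=\limsup_{n\to\infty}\frac{\log_2|F_n(\labels)|}{n}\le\log_2q .
\]
\end{itemize}
\end{definition}

Our graphs are directed and may have loops, but no parallel edges. A walk may repeat vertices and edges, and its length is its number of steps.

\begin{definition}
A graph is \textbf{\emph{path unique}} if no two distinct walks have the same first vertex, the same last vertex and the same length.
\end{definition}

Both of the following problems come from~\cite{HBNSY}.

\begin{problem}\label{prob:min}
Determine $s(\ell,q)$, the least number of labels in $\Sigma_q^\ell$ whose labeling capacity is $\log_2q$.
\end{problem}

\begin{problem}\label{prob:single}
Determine $\capa(\bfalpha)$ for a single label $\bfalpha$.
\end{problem}

\section{The Minimal Number of Labels of Length Two}\label{sec:min}

Since $k$ labels of length one produce exactly $\min\{k+1,q\}^n$ labeling sequences, $s(1,q)=q-1$. This section solves Problem~\ref{prob:min} for $\ell=2$, starting with the DNA alphabet.

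\begin{example}
Use as labels the ten pairs other than $AG,AT,CG,CT,GG,GT$. Suppose that an interior base is not covered by any label. It ends an unlabeled pair, so it lies in $\{G,T\}$. It also starts one, so it lies in $\{A,C,G\}$. It must therefore be $G$. All interior bases can thus be recovered, and the capacity is $2$.
\end{example}

\begin{theorem}[{\cite[Corollary~6]{HBNSY}}]\label{thm:main}
For every $q\ge1$, we have $s(2,q)=q^2-h(q)$, where
\[
h(q)=\left\lfloor\frac{(q+1)^2}{4}\right\rfloor=
\begin{cases}
(q+1)^2/4 & \text{for odd } q,\\
q(q+2)/4 & \text{for even } q.
\end{cases}
\]
In particular, $s(2,4)=10$.
\end{theorem}

\begin{IEEEproof}
Let $c=\lfloor q/2\rfloor$, and use as labels all pairs except the $(c+1)(q-c)=h(q)$ pairs $(a,b)$ with $a\le c\le b$. Let $\bfx\in\Sigma_q^n$ and $1<i<n$. If $(x_{i-1},x_i)$ or $(x_i,x_{i+1})$ is a label, then the labeling sequence shows $x_i$. Otherwise $c\le x_i\le c$, so $x_i=c$. The labeling sequence therefore determines $x_2,\ldots,x_{n-1}$. There are at least $q^{n-2}$ labeling sequences, and so $s(2,q)\le q^2-h(q)$.

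Conversely, let $\labels$ be any list of labels of length two with $\capa(\labels)=\log_2q$, and let $G=(\Sigma_q,E)$ be the graph whose edges are the pairs that are not labels. We claim that $G$ is path unique. If not, there are distinct walks $\bfu,\bfv\in\Sigma_q^m$ with the same first symbol and the same last symbol, say with $\bfu$ lexicographically smaller. Replace one occurrence of $\bfv$ in a sequence $\bfx$ by $\bfu$. The pairs inside that occurrence remain unlabeled and all other pairs are unchanged, so $\bfx$ becomes smaller and $L_{\labels}(\bfx)$ stays the same. Hence the lexicographically least preimage of each labeling sequence avoids $\bfv$. Looking at $\lfloor n/m\rfloor$ disjoint windows of length $m$ gives $|F_n(\labels)|\le q^n(1-q^{-m})^{\lfloor n/m\rfloor}$, which contradicts $\capa(\labels)=\log_2q$.

It remains to show that $|E|\le h(q)$. For a vertex $v$ and $k\ge0$, let $R_k(v)$ be the set of last vertices of the walks of length $k$ from $v$. The out-degree of a vertex $u$ is then $|R_1(u)|$. The set $R_{k+1}(v)$ is the union of the sets $R_1(u)$ over $u\in R_k(v)$, and this union is disjoint because $G$ is path unique. Choose $v$ and $k$ so that $M=|R_k(v)|$ is as large as possible; a maximum exists since these sizes are at most $q$. Then
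\begin{equation}\label{eq:count}
|E|=\sum_{u\in\Sigma_q}|R_1(u)|
=|R_{k+1}(v)|+\sum_{u\notin R_k(v)}|R_1(u)|
\le M+(q-M)M\le\frac{(q+1)^2}{4},
\end{equation}
where the last step is the AM--GM inequality for $M$ and $q+1-M$. Thus the number of labels is $q^2-|E|\ge q^2-h(q)$.
\end{IEEEproof}

The last paragraph uses only path uniqueness, so it is a complete proof of the upper bound of~\cite{HZ}. The point is to maximize over all lengths $k$. With $k=1$ alone, as in Mantel's theorem, the term $|R_{k+1}(v)|$ in~\eqref{eq:count} could exceed $M$.

\section{The Labeling Capacity of an Arbitrary Single Label}\label{sec:single}

We turn to Problem~\ref{prob:single}. Throughout this section, $q\ge2$ and $\bfalpha\in\Sigma_q^\ell$ with $\ell\ge1$.

\subsection{One Formula for All Labels}

\begin{definition}
A sequence $\bfw$ of length $d$ is \textbf{\emph{primitive}} if it differs from its cyclic shifts by $1,\ldots,d-1$ positions, or equivalently, if it is not a power of a shorter sequence.
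\begin{itemize}
\item An integer $1\le d\le\ell$ is a \textbf{\emph{period}} of $\bfalpha$ if $\alpha_{i+d}=\alpha_i$ for $1\le i\le\ell-d$. Unlike in~\cite{HBNSY}, $d$ need not divide $\ell$. The set of periods $d$ for which $\bfalpha_{[1;d]}$ is primitive is denoted by $P(\bfalpha)$.
\item An integer $d\ge1$ is a \textbf{\emph{gap}} of $\bfalpha$ if some sequence in $\Sigma_q^{\ell+d}$, called a \textbf{\emph{witness}}, contains $\bfalpha$ at positions $1$ and $d+1$ and nowhere else.
\end{itemize}
\end{definition}

\begin{example}
The periods of $\bfalpha=TATA$ are $2$ and $4$, and $P(\bfalpha)=\{2\}$. The sequence $TATATA$ is a witness for the gap $2$. The distance $4$ is not a gap, since $TATATATA$ has a third occurrence in the middle. Each $d\ge5$ has the witness $\bfalpha C^{d-4}\bfalpha$.
\end{example}

The next lemma shows that every label behaves in this way, even when no spare letter is available. Its proof uses a folklore test by roots of unity to extend the known fact that one of $\bfalpha0$ and $\bfalpha1$ is primitive (see~\cite{PSTY}).

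\begin{lemma}\label{lem:gaps}
The set of gaps of $\bfalpha$ is $D=P(\bfalpha)\cup\{\ell+1,\ell+2,\ldots\}$.
\end{lemma}

\begin{IEEEproof}
Write $\bfw^{(t)}$ for the left cyclic shift of $\bfw$ by $t$ positions.

Let $d\le\ell$. The only possible witness is $\bfw\bfalpha$ with $\bfw=\bfalpha_{[1;d]}$, and it begins with $\bfalpha$ exactly when $d$ is a period. In that case it is a prefix of $\bfw\bfw\cdots$, so its window of length $\ell$ at position $t+1$ is a prefix of $\bfw^{(t)}\bfw^{(t)}\cdots$. As $d\le\ell$, this window equals $\bfalpha$ if and only if $\bfw^{(t)}=\bfw$. Hence $d$ is a gap if and only if $d\in P(\bfalpha)$.

Let $d>\ell$. Put $\omega=e^{2\pi\mathrm{i}/d}$ and $f(\bfw)=\sum_{j=1}^dw_j\omega^j$ for $\bfw\in\Sigma_q^d$. Since $f(\bfw^{(t)})=\omega^{-t}f(\bfw)$, the function $f$ vanishes on every sequence that is not primitive. However,
\[
f(\bfalpha1^{d-\ell})-f(\bfalpha0^{d-\ell})=\omega^{\ell+1}\,\frac{\omega^{d-\ell}-1}{\omega-1}\ne0,
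\]
so $\bfw=\bfalpha c^{d-\ell}$ is primitive for some $c\in\{0,1\}$. Suppose that $\bfw\bfalpha$ contains $\bfalpha$ at a position $t+1$ with $0<t<d$. Then $\bfw^{(t)}$ begins with $\bfalpha$. Each symbol appears equally often in $\bfw^{(t)}$ and in $\bfw$, so the remaining symbols of $\bfw^{(t)}$ all equal $c$. This gives $\bfw^{(t)}=\bfw$, a contradiction. Thus $\bfw\bfalpha$ is a witness for $d$.
\end{IEEEproof}

\begin{theorem}\label{thm:single}
For every label $\bfalpha$, we have $\capa(\bfalpha)=\log_2\lambda$, where $\lambda$ is the unique root in $(1,\infty)$ of
\begin{equation}\label{eq:poly}
(x-1)\Bigl(x^\ell-\sum_{d\in P(\bfalpha)}x^{\ell-d}\Bigr)-1 .
\end{equation}
\end{theorem}

\begin{IEEEproof}
On $(1,\infty)$, the continuous function
\[
g(x)=\sum_{d\in D}x^{-d}=\sum_{d\in P(\bfalpha)}x^{-d}+\frac{x^{-\ell}}{x-1}
\]
decreases strictly from $\infty$ to $0$, and~\eqref{eq:poly} equals $x^\ell(x-1)(1-g(x))$. So $\lambda$ exists, is unique, and satisfies $g(\lambda)=1$. Let $a_m$ be the number of ways to write $m$ as an ordered sum of gaps, with $a_0=1$. For $x>1$, the series $\sum_{m\ge0}a_mx^{-m}=\sum_{k\ge0}g(x)^k$ converges exactly when $x>\lambda$. Therefore $\limsup_m a_m^{1/m}=\lambda$.

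A nonzero labeling sequence is determined by the position of its first one and the distances between consecutive ones, and these distances are gaps. Conversely, given gaps with $d_1+\cdots+d_k=n-\ell$, join their witnesses by identifying the final $\bfalpha$ of each with the initial $\bfalpha$ of the next. Every window of length $\ell$ in the result lies within one witness, so its labeling sequence has ones exactly at $1,\,1+d_1,\,\ldots,\,1+d_1+\cdots+d_k$. For $n>\ell$ we obtain
\[
a_{n-\ell}\le|F_n(\bfalpha)|\le1+n\sum_{m<n}a_m .
\]
Since $\lambda>1$, it follows that $\limsup_n|F_n(\bfalpha)|^{1/n}=\lambda$.
\end{IEEEproof}

\subsection{Special Families of Labels}

A \emph{border} of $\bfalpha$ is a nonempty proper prefix that is also a suffix. The periods of $\bfalpha$ are $\ell$ and the numbers $\ell-b$, where $b$ is the length of a border. Let $r$ be the length of the longest border, which is called the cyclic overlap in~\cite{HBNSY}. Table~\ref{tab} recovers the polynomials of~\cite[Theorems~1--4]{HBNSY} by substitution in~\eqref{eq:poly}.

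\begin{table}[h]
\centering
\caption{Special cases of Theorem~\ref{thm:single}.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Label & $P(\bfalpha)$ & Polynomial~\eqref{eq:poly}, up to a power of $x$\\
\hline\hline
no border & $\{\ell\}$ & $x^\ell-x^{\ell-1}-1$\\
a power of a borderless $\bfu$ of length $p<\ell$ & $\{p\}$ & $x^{\ell+1}-x^\ell-x^{\ell-p+1}+x^{\ell-p}-1$\\
primitive, longest border is borderless & $\{\ell-r,\ell\}$ & $x^\ell-x^{\ell-1}-x^r+x^{r-1}-1$\\
primitive, longest border is constant & $\{\ell-r,\ldots,\ell\}$ & $x^{\ell-r}-x^{\ell-r-1}-1$\\
\hline
\end{tabular}
\end{table}

To check the middle column, note that a period $d$ lies outside $P(\bfalpha)$ exactly when a proper divisor of $d$ is also a period. In particular, the least period always lies in $P(\bfalpha)$, and so does $\ell$ when $\bfalpha$ is primitive. This settles the first and third rows, where there are no other periods. In the second row, a border of length $b$ with $p\nmid b$ would end in a border of $\bfu$ of length $b\bmod p$, so the periods are the multiples of $p$. In the last row, the periods are $\ell-r,\ldots,\ell$. Since $\bfalpha$ is not constant, $2r<\ell$, and so none of them divides another.

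The polynomial in the third row is also stated in~\cite[Theorem~3, condition~2]{HBNSY} for primitive labels $\bfu^j\bfu'$, where $\bfu'$ is a borderless proper prefix of $\bfu$. Each additional element of $P(\bfalpha)$ strictly increases $\lambda$, so that statement holds precisely when $P(\bfalpha)=\{\ell-r,\ell\}$, as it does for $ACACA$. This restriction is needed. The label $(AACA)^2A$, whose binary form is an example in~\cite{WCLB}, has $P(\bfalpha)=\{4,7,9\}$.

\section{Conclusion}

We proved the formula for $s(2,q)$ for every $q$ from the definitions alone, with the count~\eqref{eq:count} in place of the extremal theorem of~\cite{HZ}. We also derived the capacity of every single label from its set of gaps. The values themselves were known~\cite{HBNSY,HZ,WCLB}, and the contribution lies in the proofs. We did not revisit the classification of extremal graphs in~\cite{HZ}, the ordering of labels by capacity in~\cite{HBNSY,WCLB}, or the other computations for several labels in~\cite{HBNSY}. For $\ell\ge3$, bounds on $s(\ell,q)$ are given in~\cite{HGHBY,CWZ}, and its exact value remains open in general.

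\end{document}
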